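\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,braket,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\hil}{{\mathcal H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\title{A Sum Rule for Interface Currents\\ in the Chalker--Coddington Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asch, Bourget and Joye proved that an interface between two Chalker--Coddington phases of opposite chirality carries a unit flux and has the full circle as its absolutely continuous spectrum. We give an elementary proof which needs neither index theory nor perturbation theory. It rests on one identity: the alternating sum of the spectral measures of the sites in a row of the interface is Lebesgue measure.
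\end{abstract}

\section{Introduction}

Let $\ket{j,k}$ be the standard basis of $\ell^2(\bZ^2;\bC)$; we call $j$ the column and $k$ the row. A family of scattering matrices $S_{j,2k}\in U(2)$, $(j,k)\in\bZ^2$, determines the Chalker--Coddington operator $U_{CC}$ through
\begin{equation}\label{def:UCC}
\begin{aligned}
\begin{pmatrix} U_{CC}\ket{2j,2k}\\ U_{CC}\ket{2j+1,2k-1}\end{pmatrix}
&= S_{2j,2k}\begin{pmatrix}\ket{2j,2k-1}\\ \ket{2j+1,2k}\end{pmatrix},\\
\begin{pmatrix} U_{CC}\ket{2j+1,2k}\\ U_{CC}\ket{2j+2,2k+1}\end{pmatrix}
&= S_{2j+1,2k}\begin{pmatrix}\ket{2j+2,2k}\\ \ket{2j+1,2k+1}\end{pmatrix}.
\end{aligned}
\end{equation}
This network was introduced in \cite{cc} to study the quantum Hall transition; see \cite{kok} for a review. Off-diagonal matrices make the particle turn anti-clockwise, and diagonal ones make it turn clockwise. Throughout we assume that, for some integers $n_L\le n_R$ and all $k$,
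\begin{equation}\label{eq:chiral}
S_{j,2k}\ \text{is off-diagonal for } j<n_L\ \text{ and diagonal for } j\ge n_R .
\end{equation}
The remaining matrices are arbitrary.

Under this hypothesis Asch, Bourget and Joye \cite[Theorems 3.1 and 3.11]{ABJ1} showed that the flux operator of the interface has trace $-1$, that the interface dynamics has a bilateral shift as a direct summand up to a finite rank error, and that
\[
\sigma_{ac}(U_{CC})=\bS^1 ,
\]
the unit circle. We reprove all three statements, the second with no error term.

In \cite{ABJ1} the trace is computed with the index of a pair of projections \cite{ASS} and Kitaev's formula \cite{ki}, and again by diagonalising the flux operator. For the spectral statement, following an idea of \cite{cetal}, a row of scattering matrices is altered so that the new operator has a wandering vector. The return to $U_{CC}$ relies on the invariance of the absolutely continuous spectrum under finite rank perturbations, a case of the Birman--Krein theorem \cite{bk}. This is where the analysis lies: that invariance is proved by constructing wave operators or by studying boundary values of resolvents. The same scheme gives the abstract criterion \cite[Theorem 2.1]{ABJ2}, which is applied or adapted to edge spectra in \cite{bw,bc,by}.

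We do not alter the operator, so no invariance theorem is needed. Instead we compute the Fourier coefficients of the alternating sum of the spectral measures along a row. The zeroth one is $1$, because the interface has one more descending than ascending column. The others vanish, because a block off-diagonal operator of finite rank has trace zero. The sum is therefore Lebesgue measure. Beyond the spectral theorem and the Lebesgue--Radon--Nikodym decomposition, which underlie the definition of $\sigma_{ac}$, we use only the cyclicity of the trace for finite rank operators and the fact that a measure on the circle is determined by its Fourier coefficients.

The closest precursor is \cite[Proposition 3.7]{ABJ1}, where continuous spectrum is obtained from the observation that eigenvectors carry no flux. That the total flux can be found by counting links is known, see \cite{ABJ2,de}. The trace identity of Lemma \ref{lem:moments} is also of a known type. It belongs with the formulas of Helton--Howe and Carey--Pincus \cite{hh,cp}, and it is the unitary counterpart of the fact that the edge conductance does not depend on the energy window used to define it \cite{krs,eg}. Deriving absolute continuity from commutators goes back to Putnam \cite{pu}. Our contribution is to read the trace identity as a relation between spectral measures, and to notice that this relation already gives the theorem.

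\section{Properties of the model}

In each of the two equations (\ref{def:UCC}), call the basis vectors on the left \emph{incoming} and those on the right \emph{outgoing} for the scattering matrix concerned. By the parities of its two coordinates, every basis vector is incoming for exactly one matrix and outgoing for exactly one. Since $U_{CC}$ maps the span of each incoming pair unitarily onto the span of the corresponding outgoing pair, it is unitary.

We need two more facts: the interface decouples, and the image of a half strip is known exactly. Let $a$ be the largest even integer with $a\le n_L$, let $b$ be the smallest even integer with $b\ge n_R$, and define the interface, as in \cite{ABJ1}, by
\[
I:=\ell^2\left(\{a,a+1,\dots,b\}\times\bZ;\bC\right).
\]

\begin{lem}\label{lem:strip}
The subspace $I$ reduces $U_{CC}$.
\end{lem}

\begin{proof}
By (\ref{def:UCC}), the only transitions which change the column are those between columns $j$ and $j+1$ produced by the matrices $S_{j,2k}$. Their amplitudes are the diagonal entries if $j$ is odd and the off-diagonal entries if $j$ is even. By (\ref{eq:chiral}) they vanish for $j=a-1$ and for $j=b$.
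\end{proof}

Write $U_I$ for the unitary restriction of $U_{CC}$ to $I$, and put $e_j:=\ket{j,1}$ for $a\le j\le b$. In $I$, let $Q$ be the orthogonal projection onto the rows $k\ge1$. Let $D$ be the projection onto the span of the $e_j$ with $j$ even, and $A$ the projection onto the span of the $e_j$ with $j$ odd. The letters recall that vertical steps descend in even columns and ascend in odd ones.

\begin{lem}\label{lem:cut}
$U_I(Q-D)U_I^*=Q-A$.
\end{lem}

\begin{proof}
Consider all the matrices $S_{j,2k}$ with $j\in\bZ$ and $k\ge1$. By (\ref{def:UCC}), their incoming vectors are those in the rows $\ge2$ together with the $\ket{j,1}$ with $j$ odd. Their outgoing vectors are those in the rows $\ge2$ together with the $\ket{j,1}$ with $j$ even. So $U_{CC}$ maps the closed span of the first family onto that of the second. Intersecting with $I$ and using Lemma \ref{lem:strip}, we find that $U_I$ maps the range of $Q-D$ onto the range of $Q-A$.
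\end{proof}

\section{Flux and spectrum}

Let $\lambda$ be the normalised Lebesgue measure on $\bS^1$, and let $\mu_j$ be the spectral measure of $e_j$, so that $\langle e_j,f(U_I)e_j\rangle=\int f\,d\mu_j$ for bounded Borel functions $f$. The flux operator of \cite{ABJ1} is
\[
\Phi:=U_I^*QU_I-Q .
\]

\begin{thm}\label{thm:main}
Assume (\ref{eq:chiral}). Then $\Phi$ has finite rank, $\tr\Phi=-1$, and
\begin{equation}\label{eq:sumrule}
\sum_{j=a}^b(-1)^j\mu_j=\lambda .
\end{equation}
\end{thm}

\begin{cor}\label{cor:ac}
$\sigma_{ac}(U_{CC})=\sigma_{ac}(U_I)=\bS^1$. In particular, the continuous spectra of $U_{CC}$ and $U_I$ both equal $\bS^1$.
\end{cor}

The only tool is the following.

\begin{lem}\label{lem:moments}
Let $U$ be a unitary operator and $Q$ an orthogonal projection such that $\Phi=U^*QU-Q$ has finite rank. Then $\tr(U^n\Phi)=0$ for all integers $n\neq0$.
\end{lem}

\begin{proof}
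Let $n\ge1$. Since $[Q,U]=U\Phi$, the Leibniz rule gives
\[
K:=[Q,U^n]=\sum_{l=1}^{n}U^{l}\,\Phi\,U^{n-l}.
\]
Thus $K$ has finite rank and $\tr K=n\tr(U^n\Phi)$. But $QKQ=0$ and $(1-Q)K(1-Q)=0$, so $\tr K=0$. As $\Phi$ is self-adjoint, negative $n$ follow by complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:cut} says that
\[
\Phi=U_I^*AU_I-D .
\]
Hence $\Phi$ has finite rank, and $\tr\Phi=\rank A-\rank D=-1$ because $a$ and $b$ are both even. By cyclicity of the trace and Lemma \ref{lem:moments}, for every $n\in\bZ$,
\[
\sum_{j=a}^b(-1)^j\int z^n\,d\mu_j=\tr\big(U_I^n(D-A)\big)=-\tr(U_I^n\Phi)=\delta_{n,0}=\int z^n\,d\lambda .
\]
The two sides of (\ref{eq:sumrule}) are finite signed measures with the same Fourier coefficients, so they are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ac}]
Let $w_j:\bS^1\to[0,\infty)$ be a Borel density of the absolutely continuous part of $\mu_j$ with respect to $\lambda$. Taking absolutely continuous parts in (\ref{eq:sumrule}) gives
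\begin{equation}\label{eq:densities}
\sum_{j=a}^b(-1)^jw_j=1\qquad\lambda\text{-almost everywhere}.
\end{equation}
Each $w_j$ vanishes almost everywhere outside $\sigma_{ac}(U_I)$. So the open set $\bS^1\setminus\sigma_{ac}(U_I)$ has measure zero and is therefore empty. By Lemma \ref{lem:strip}, $\sigma_{ac}(U_{CC})\supset\sigma_{ac}(U_I)=\bS^1$.
\end{proof}

\begin{rems}\leavevmode
\begin{enumerate}
\item The picture behind (\ref{eq:sumrule}) is this. For $n\ge1$, $\langle e_j,U_I^ne_j\rangle$ is a sum over closed paths of length $n$, and a closed path enters the half strip as often as it leaves it. So the even and odd columns cancel. Only for $n=0$ is the extra even column visible.
\item The individual $\mu_j$ need not be absolutely continuous. Take $n_L=0$, $n_R=2$, and all $S_{0,2k}$ and $S_{1,2k}$ off-diagonal. Columns $0$ and $1$ then split into cycles of length four, so that $\mu_0=\mu_1$ is pure point, while $\mu_2=\lambda$.
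\item Integrating (\ref{eq:densities}) gives $\sum_{j\ \mathrm{even}}\|P_{ac}e_j\|^2\ge1$, where $P_{ac}$ projects onto the absolutely continuous subspace of $U_I$. This bound does not depend on the scattering matrices in the interface.
\end{enumerate}
\end{rems}

\subsection{The shift}

It remains to obtain the decomposition $U_I=V\oplus S+F$, with $F$ of finite rank, of \cite[Theorem 3.11]{ABJ1}. Equation (\ref{eq:densities}) provides a wandering vector for $U_I$ itself, so one can take $F=0$.

\begin{thm}\label{thm:shift}
Assume (\ref{eq:chiral}). There is an orthogonal decomposition $I=\hil_u\oplus\hil_s$ in which $U_I=V\oplus S$, with $V$ unitary and $S$ a bilateral shift.
\end{thm}

\begin{proof}
Let $N$ be a Borel set with $\lambda(N)=0$ which carries the singular parts of all the $\mu_j$, and let $d:=b-a+1$. By (\ref{eq:densities}), for almost every $z$ there is an index $j$ with $w_j(z)\ge1/d$. Let $B_j$ be the set of $z\notin N$ for which $j$ is the smallest such index. The Borel sets $B_j$ are disjoint and their union has full Lebesgue measure. Define bounded functions $f_j$ by $f_j:=w_j^{-1/2}$ on $B_j$ and $f_j:=0$ elsewhere, and put
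\[
\psi:=\sum_{j=a}^b f_j(U_I)\,e_j .
\]
Since $f_if_j=0$ for $i\neq j$, we have for every $n\in\bZ$
\[
\langle\psi,U_I^n\psi\rangle=\sum_{j=a}^b\int z^nf_j^2\,d\mu_j=\sum_{j=a}^b\int_{B_j}z^n\,d\lambda=\delta_{n,0}.
\]
So the vectors $U_I^n\psi$, $n\in\bZ$, are orthonormal. Their closed span $\hil_s$ reduces $U_I$, which acts on it as a bilateral shift. Take $\hil_u:=I\ominus\hil_s$.
\end{proof}

\begin{rem}
The term $F$ can also be removed starting from \cite{ABJ1}, because by \cite{bk} two unitary operators with trace class difference have unitarily equivalent absolutely continuous parts. The proof above replaces that theorem by a formula for $\psi$.
\end{rem}

\end{document}
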